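# Competition between electron-phonon attraction and Coulomb repulsion through the point where they cancel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instabilities of the infinite-dimensional Holstein-Hubbard model are determined at weak coupling, with controlled errors, for any phonon frequency and any ratio of the Coulomb repulsion $U_c$ to the phonon-mediated attraction $|U|$. At half filling, charge-density-wave order is more robust than superconductivity all the way to $U_c=|U|$. It yields to spin-density-wave order slightly earlier, at $U_c=|U|-B|U|^3+O(U^4)$. The transition temperature stays positive there, and neither a metal nor a superconductor intervenes. Away from half filling, superconductivity survives up to $U_c=|U|+CU^2+O(|U|^3)$, beyond which the paramagnet has no instability at any temperature. The constants $B$ and $C$ are explicit positive integrals.

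## Introduction

Phonon exchange attracts electrons with a delay, whereas the Coulomb force repels them instantly. The two can therefore cancel at the Fermi surface without cancelling at higher frequencies. In a superconductor (SC) this mismatch gives rise to the Coulomb pseudopotential [1], which suggests that pairing should tolerate repulsion better than a charge-density wave (CDW).

Freericks and Jarrell [2] found the opposite in simulations of the infinite-dimensional Holstein-Hubbard model. They explained it for small $U_c$ with a square-well approximation containing a fitted parameter. They conjectured that a spin-density wave (SDW) replaces the CDW at half filling when $U_c>|U|$. They also asked whether the doped system is then superconducting or paramagnetic.

Later work on these questions has been mostly numerical. Bauer and Hewson [3] placed the CDW-SDW boundary near $U_c=|U|$, with a slight bias toward $U_c<|U|$. They concluded that at weak coupling both order parameters vanish continuously there, although the ordering scale was too small to resolve. Murakami *et al.* [4] found a metal between the two phases at the temperatures they simulated, and intermediate phases have been reported in one and two dimensions [5]. Bauer, Han and Gunnarsson [6] computed second-order corrections to the pseudopotential. Recent studies add nonlocal fluctuations numerically [7]. Miyao [8] proved that the half-filled model has no charge order for $U_c>|U|$. Weak-coupling prefactors of $T_c$ are known when only one interaction is present [9,10].

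Here we establish the robustness of the CDW without a fitted parameter, and answer both questions of Ref. [2] at weak coupling. Near $U_c=|U|$ the three channels are degenerate through second order, so the outcome is decided at third order and at temperatures of order $e^{-{\rm const}/U^2}$. The calculation therefore needs error bounds that are uniform in temperature.

## Formalism

The Hamiltonian is

$$
H=-\frac{1}{2\sqrt d}\sum_{\langle ij\rangle\sigma}c^\dagger_{i\sigma}c_{j\sigma}+\sum_i\Big[gx_i(n_i-1)+U_c(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)-\mu n_i+\tfrac12(p_i^2+\Omega^2x_i^2)\Big].
\tag{1}
$$

Half filling is $\mu=0$, and $U=-g^2/\Omega^2$. For $d\to\infty$ the density of states is $\rho(y)=e^{-y^2}/\sqrt\pi$. We write

$$\lambda:=|U|,\qquad \epsilon:=|U|-U_c,\qquad u:=|\lambda|+|\epsilon| .$$

Integrating out the phonons gives the density-density interaction

$$
V(\nu)=-\epsilon+\lambda w(\nu),\qquad w(\nu):=\frac{\nu^2}{\Omega^2+\nu^2}.
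\tag{2}
$$

As in Ref. [2], the model at $d=\infty$ is defined by dynamical mean-field theory [11]. At each Matsubara frequency,

$$
G(\omega)=F(z_\omega),\qquad z_\omega:=i\omega+\mu-\Sigma(\omega),\qquad F(z):=\int\frac{\rho(y)\,dy}{z-y},
\tag{3}
$$

where $\Sigma$ is the self energy of the impurity problem with interaction $V$ and Green's function $G$. We study the normal solution that is analytic in the couplings.

Let $\mathcal A(\omega_1,\omega_2;\omega_3,\omega_4)=V(\omega_1-\omega_3)+\dots$ be the full impurity vertex for the process $\omega_1\uparrow,\ \omega_2\downarrow\ \to\ \omega_3\uparrow,\ \omega_4\downarrow$. With attraction counted as positive, the three channels have the symmetric kernels

$$
\begin{aligned}
K_{SDW}(\omega,\omega')&=\mathcal A(\omega,\omega';\omega',\omega),\\
K_{CDW}(\omega,\omega')&=K_{SDW}(\omega,\omega')-2\mathcal A(\omega,\omega';\omega,\omega'),\\
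K_{SC}(\omega,\omega')&=-\mathcal A(\omega,-\omega;\omega',-\omega').
\end{aligned}
\tag{4}
$$

The density-wave bubble $\chi^0_X$ is the average of $-(z_\omega-y)^{-1}(z_\omega-y')^{-1}$ over Gaussian band energies with correlation $X=\lim d^{-1}\sum_i\cos q_i$ [11]. Commensurate order has $X=-1$. The uniform SC bubble is the average of $(z_\omega-y)^{-1}(z_{-\omega}-y)^{-1}$.

Let $\tilde\chi$ be the bubble minus its local part, which is $-G(\omega)^2$ for density waves and $G(\omega)G(-\omega)$ for SC. Eliminating the irreducible vertex between the lattice and impurity Dyson equations gives the lattice vertex $(1-K\tilde\chi)^{-1}K$ [12], where each product includes $T\sum_\omega$. The transition temperature $T_\alpha$ of channel $\alpha$ is the highest $T$ at which $1-K_\alpha\tilde\chi$ is singular for some wavevector. If there is none, $T_\alpha=0$.

Throughout, $\Omega\in(0,\infty)$ and $\mu$ are fixed. The letter $c$ and the symbol $O(\cdot)$ stand for constants that may depend on them, but never on $T$, $U$ or $U_c$.

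## Results

Define

$$
\gamma(\omega):=\int\frac{\omega\,\rho(y)\,dy}{\omega^2+y^2},\qquad
h_\mu(\omega):=\int\frac{\rho(y)\,dy}{\omega^2+(y-\mu)^2}-|F(i\omega+\mu)|^2,\qquad h:=h_0 .
$$

The function $h_\mu$ is the variance of $(i\omega+\mu-y)^{-1}$, so it is positive. It behaves as $\pi\rho(\mu)/|\omega|$ at small $\omega$. Let $\int_\nu:=\int d\nu/2\pi$. Let $\int_{123}:=\int_{\nu_1}\int_{\nu_2}$ with $\nu_3=-\nu_1-\nu_2$, and write $w_i=w(\nu_i)$, and so on. The results involve five finite, strictly positive constants:

$$
\begin{aligned}
J&:=\int_\nu hw,\qquad\qquad A:=\int_\nu hw^2,\\
B&:=\tfrac23\int_{123}w_1w_2w_3\,(\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1)^2,\\
C&:=\int_\nu w^2\big\{h_\mu+2[{\rm Re}\,F(i\nu+\mu)]^2\big\},\\
D&:=\int_{123}w_1w_2w_3\,h_1\big[h_2+(\gamma_2+\gamma_3)^2\big].
\end{aligned}
\tag{5}
$$

**Theorem 1 (half filling).** Let $\mu=0$, $U\ne0$ and $U_c\ge0$, with $u$ sufficiently small.

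(i) The first instability on cooling is a commensurate CDW or SDW, and $T_{SC}<T_c:=\max(T_{CDW},T_{SDW})$. Moreover

$$
\rho(0)\ln\frac1{T_c}=\frac{1+O(u)}{\big||U|-U_c\big|+AU^2}.
\tag{6}
$$

(ii) One has $T_{CDW}>T_{SDW}$ for $U_c<U_c^{\rm b}-cU^4$, and $T_{SDW}>T_{CDW}$ for $U_c>U_c^{\rm b}+cU^4$, where

$$
U_c^{\rm b}:=|U|-B|U|^3 .
\tag{7}
$$

(iii) Uniformly for $0\le U_c\le|U|$,

$$
\ln\frac{T_{CDW}}{T_{SC}}=\frac{4J|U|(|U|-U_c)+2D|U|^3}{\rho(0)\,(|U|-U_c+AU^2)^2}\,[1+O(U)] .
\tag{8}
$$

In particular, $T_{CDW}(U_c)/T_{CDW}(0)>T_{SC}(U_c)/T_{SC}(0)$ whenever $cU^2\le U_c\le|U|$.

**Theorem 2 (away from half filling).** Let $\mu\neq0$, $U\neq0$ and $U_c\ge0$, with $u$ sufficiently small. There is no CDW or SDW instability at any wavevector or temperature. If $U_c<|U|+CU^2-c|U|^3$, then $T_{SC}>0$ and

$$
\frac1{\rho(\mu)\ln(1/T_{SC})}=|U|-U_c+CU^2+O(|\epsilon|\lambda+\lambda^3).
\tag{9}
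$$

If $U_c>|U|+CU^2+c|U|^3$, then $T_{SC}=0$.

For $U\to0$ at fixed $U_c/|U|<1$, Eq. (8) gives

$$
\frac{T_{CDW}(U_c)/T_{CDW}(0)}{T_{SC}(U_c)/T_{SC}(0)}\ \longrightarrow\ \exp\left[\frac{4J}{\rho(0)}\,\frac{U_c}{|U|-U_c}\right].
\tag{10}
$$

The corresponding estimate of Ref. [2] is $\exp(IU_c/|U|)$, for small $U_c$ and with $I$ fitted. Equation (10) determines the coefficient and shows that the advantage of the CDW grows without bound as $U_c\to|U|$. In the same limit, a doped superconductor is suppressed still more strongly, because $\rho(\mu)<\rho(0)$ in Eq. (9).

The CDW-SDW boundary is not the line $U_c=|U|$. On that line

$$
\ln\frac{T_{SDW}}{T_{CDW}}=\frac{2B}{\rho(0)A^2|U|}\,[1+O(U)],
\tag{11}
$$

so magnetism wins by an exponentially large factor. The sign of the shift agrees with Miyao's bound [8] and with the bias noticed in Ref. [3].

At the boundary, Eq. (6) gives $\ln T_c\simeq-1/[\rho(0)AU^2]$. Thus at weak coupling the intermediate metal of Ref. [4] does not extend to $T=0$. The symmetric state is also unstable at the boundary itself, which is incompatible with the critical point proposed in Ref. [3].

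The constants (5) decrease with $\Omega$ and vanish as $\Omega\to\infty$, where the model becomes a Hubbard model with interaction $U_c-|U|$. For $\Omega\to0$ one has $C=\rho(\mu)\ln(1/\Omega)+O(1)$, which is the second-order term of the Morel-Anderson threshold [1]. Theorem 2 includes the vertex corrections and holds at every phonon frequency.

## Theory

### 1. Convergence at all temperatures

Convergence of the impurity expansion is known for the flat-band Anderson model [13], and was invoked for the Néel state in Ref. [14]. We need it for a retarded interaction and a self-consistent bath. The proof uses the standard fermionic multiscale method [15].

**Lemma.** There is a $T$-independent complex neighborhood of $(\epsilon,\lambda)=(0,0)$ in which the perturbative solution of Eq. (3) converges and satisfies

$$
|\Sigma|,\ |\mathcal A|\le cu,\qquad
|\Sigma(\omega)-\Sigma(\omega')|\le cu\,|\omega-\omega'|,\qquad
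|\mathcal A(\underline\omega)-\mathcal A(\underline\omega')|\le cu\max_i|\omega_i-\omega_i'|^{1/4}.
\tag{12}
$$

*Proof.* (a) *Slices.* Give functions of frequency the norm $\|\Sigma\|:=\int(1+|\tau|)^{1/4}|\Sigma(\tau)|\,d\tau$, where $|\tau|$ is distance on the time circle and delta functions are allowed. This norm is submultiplicative. For $\Sigma$ in a small fixed ball, define $G$ by Eq. (3), continuing $F$ analytically from the half plane that contains $i\omega$.

Write $G=\sum_{j\ge0}G_j$ with $G_j=\theta_jG$. Here $\{\theta_j\}$ is a smooth dyadic partition of unity, with $\theta_0$ supported in $|\omega|\ge\frac12$ and $\theta_j$ in $2^{-j-1}\le|\omega|\le2^{1-j}$. Only finitely many slices contain a Matsubara frequency.

Expand $G$ in powers of $\Sigma$. Since $F=1/z+O(z^{-3})$ at large $z$, Cauchy's estimate bounds the $k$th coefficient and its $\omega$ derivative by $c^{k+1}/(1+|\omega|)$. After rescaling $\omega$ by $2^j$, the Cauchy-Schwarz inequality and Plancherel's theorem give

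$$\|G_j\|\le c\,2^{j/4}.$$

Periodization in $\tau$ does not increase this bound.

A propagator has *determinant bound* $\delta$ if $|\det[\langle p_a,q_b\rangle G(\tau_a-\tau_b')]_{a,b\le n}|\le\delta^{2n}$ for all times and all unit vectors $p_a,q_b$. Gram's inequality allows $\delta^2=T\sum|G(\omega)|$. The propagator $1/(i\omega-1)$ has $\delta=2$ [16], and $\delta$ is subadditive by the Laplace expansion. Because $G_0-1/(i\omega-1)=O(1/(1+\omega^2))$, every slice has

$$\delta_j\le c\,2^{-j/2}.$$

(b) *One slice.* Let $\mathcal V$ be an even, translation-invariant Grassmann action. Let $|\mathcal V_m|$ be the $L^1$ norm of its degree-$m$ kernel, with one time held fixed and with weight $(1+\text{diameter})^{1/4}$. Put $f(r)=\|\mathcal V\|_r:=\sum_{m\ge2}|\mathcal V_m|r^m$. Integrating out $G_j$ changes $\mathcal V$ into $\mathcal V+\mathcal R_j(\mathcal V)$, up to a constant.

Take $\varrho\ge\delta_j$. The linear part of $\mathcal R_j$ contracts at least one pair of fields, so its norm at $r$ is at most $(\delta_j/\varrho)^2f(r+\varrho)$.

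By the tree formula [15], the $p$th cumulant is a sum over spanning trees on $p$ vertices. Each term is the product of the tree propagators and a probability average of determinants of the above form. The weight is submultiplicative along a tree, and there are $(p-2)!/\prod(d_a-1)!$ trees with degrees $d_a$. The order-$p$ term therefore has norm at most

$$
\frac{(2\|G_j\|)^{p-1}}{p(p-1)}\sum_{d_1+\dots+d_p=2p-2}\ \prod_a\frac{f^{(d_a)}(r+\delta_j)}{(d_a-1)!}
\ \le\ \Big(\frac{2\|G_j\|}{\varrho^2}\Big)^{p-1}f(r+3\varrho)^p .
$$

Here we used $\sum_{d\ge1}\varrho^df^{(d)}(x)/(d-1)!=\varrho f'(x+\varrho)\le f(x+2\varrho)$.

Choose $r_j=r_02^{-j/4}$ with $r_0$ large, and set $3\varrho=r_j-r_{j+1}$ and $N_j(\mathcal V):=r_j^{-4}\|\mathcal V\|_{r_j}$. For $r_0^2N_j$ small, the preceding bounds give

$$
N_{j+1}(\mathcal R_j(\mathcal V))\le c\,\big[r_0^{-2}2^{-j/2}N_j(\mathcal V)+r_0^22^{-j/4}N_j(\mathcal V)^2\big],
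\tag{13}
$$

with $c$ independent of $r_0$.

(c) *All slices.* Let $\mathcal U$ be the bare quartic interaction, for which $N_j(\mathcal U)\le cu$. Consider the equations

$$
\mathcal V_j=\mathcal U+\sum_{i<j}[\mathcal R_i(\mathcal V_i)]_{\ge4}-\sum_{i\ge j}[\mathcal R_i(\mathcal V_i)]_2,
\tag{14}
$$

where the brackets select degrees. The norm $N_j$ decreases with $j$ on degrees $\ge4$ and increases with $j$ on degree 2. So the $i$th term of either sum has $N_j$ norm at most $N_{i+1}(\mathcal R_i(\mathcal V_i))$.

With $N:=\sup_jN_j(\mathcal V_j)$, Eq. (13) bounds the right side of Eq. (14) by $c(u+r_0^{-2}N+r_0^2N^2)$. Fix $r_0$ large and then take $u$ small. The map is analytic, and by Cauchy's estimate it is a contraction on a small ball. Its fixed point has $N\le cu$ and is analytic in $\Sigma$ and the couplings.

This solution obeys $\mathcal V_{j+1}=\mathcal V_j+\mathcal R_j(\mathcal V_j)$ and has no quadratic term after the last slice. Hence the impurity problem with propagator $G$ and interaction $\mathcal V_0$ has full Green's function $G$. The quadratic kernel of $\mathcal V_0$ is minus its self energy, and the final quartic kernel is its full vertex. Both have weighted norm $O(u)$, and their expansions in $V$ are the skeleton series.

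Add to this self energy the constant $\lambda-U_c/2$, which comes from the terms linear in $n_i$. The result is an analytic map of the fixed ball of self energies into a ball of radius $cu$. It too is a contraction, and its fixed point solves Eq. (3). The weighted norms give all of Eq. (12) except the Lipschitz bound on $\Sigma$.

(d) *Lipschitz bound.* The interaction is invariant under $c_\sigma\to e^{i\varphi(\tau)}c_\sigma$. Write $\Delta_\nu\Sigma(\omega):=\Sigma(\omega+\nu)-\Sigma(\omega)$, and define $\Delta_\nu G$ likewise. The resulting Ward identity [17] is

$$
\Delta_\nu\Sigma(\omega)=T\sum_{\omega'}\mathcal A_{\rm ch}(\omega,\omega';\nu)\big[\Delta_\nu G(\omega')-G(\omega')G(\omega'+\nu)\,\Delta_\nu\Sigma(\omega')\big].
$$

Here $\mathcal A_{\rm ch}=O(u)$ is twice the direct vertex minus the exchange vertex, at transfer $\nu$.

Let $S:=\sup|\Delta_\nu\Sigma|$. For $|\nu|\le1$, Eq. (3) gives $T\sum|\Delta_\nu G|\le c(|\nu|+S)$. Indeed, $F'$ is summable, and the frequencies that change sign under the shift have total weight $|\nu|/2\pi$. Also $T\sum|G|^2\le c$. Thus $S\le cu(|\nu|+S)$, and so $S\le cu|\nu|$. For $|\nu|>1$ the bound follows from $|\Sigma|\le cu$. ∎

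The convergent series inherits the properties of its terms. It is continuous in $T$ at fixed Matsubara indices. At $\mu=0$, $\Sigma$ and $G$ are odd. For real couplings $\Sigma(-\omega)=\Sigma(\omega)^*$, so ${\rm Im}\,z_\omega=\omega[1+O(u)]$ and $F$ is evaluated on its physical sheet.

### 2. A scalar criterion

Consider SC order at any $\mu$, or commensurate density waves at $\mu=0$. In all these cases

$$
\tilde\chi=\frac{G(-\omega)-G(\omega)}{z_\omega-z_{-\omega}}-G(\omega)G(-\omega),\qquad
|\tilde\chi|\le\frac{c}{|\omega|(1+|\omega|)},
\tag{15}
$$

by the Lemma. For real couplings, $K$ and $\tilde\chi$ are real.

We separate the kernel at the Fermi surface, as is familiar for BCS kernels [18]. Let $k$ be the average of $K$ over $\omega,\omega'=\pm\pi T$, and let $k+a(\omega)$ be its average over $\omega'=\pm\pi T$ alone. Define $b$ by

$$K(\omega,\omega')=k+a(\omega)+a(\omega')+b(\omega,\omega').$$

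With $e(\omega):=\min(1,|\omega|)^{1/8}$, Eq. (12) gives $|a|\le cu\,e$ and $|b|\le cu\,e(\omega)e(\omega')$. Since $T\sum|\tilde\chi|e\le c$, the operator $b\tilde\chi$ has norm $O(u)$ on bounded functions, uniformly in $T$.

Put $R:=(1-b\tilde\chi)^{-1}$ and $\langle f,f'\rangle:=T\sum\tilde\chi ff'$. Since $K-b$ has rank at most two, $1-K\tilde\chi$ is singular exactly when a $2\times2$ determinant vanishes. That condition is

$$
v\,\mathcal L=1,\qquad v:=\frac{k+\langle a,Ra\rangle}{(1-\langle 1,Ra\rangle)^2},\qquad
\mathcal L:=\langle1,R1\rangle=T\sum_\omega\tilde\chi+O(u).
\tag{16}
$$

The susceptibility does diverge there. The null vector is $\phi=R(x+a)$, with the constant $x=(1-\langle1,Ra\rangle)/\mathcal L=O(u)$. It satisfies $\langle1,\phi\rangle=1$ and $|\phi|\le cu$, so its overlap with the source is $T\sum\chi^0\phi=1+O(u)$.

Both $v$ and $\mathcal L$ are analytic in the couplings, with $|v|\le cu$ and $|\mathcal L|\le c\ln(2+1/T)$. Hence $|v\mathcal L|<1$ unless $\Lambda:=\ln(1/T)\ge c_0/u$, for some $c_0>0$. We assume this from now on, so that any positive power of $T$ is smaller than any fixed power of $u$. Cauchy's estimate then gives

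$$
\mathcal L=\rho(\mu)\Lambda\,[1+O(u)].
\tag{17}
$$

At $\mu=0$ we need one more order. The first-order self energy is $-i\lambda s(\omega)$, with $s(\omega)=T\sum_\nu[1-w(\omega-\nu)]\gamma(\nu)$. This function is bounded, and $s(\omega)/\omega=s_0+O(|\omega|+T)$ for a constant $s_0$. The first-order change of $\tilde\chi$ is $\lambda h's$. Therefore

$$
\mathcal L_\alpha=\rho(0)(1-s_0\lambda)\Lambda+\ell+O(u+u^2\Lambda),
\tag{18}
$$

where the constants $s_0$ and $\ell$ are the same in all three channels.

### 3. The effective couplings

At half filling we keep the Taylor expansion of $v$ through second order, together with the term $\lambda^3$. By Cauchy's estimate the remainder is

$$\mathcal E=O(|\epsilon|u^2+\lambda^4),$$

uniformly in $T$. The retained coefficients contain at most two frequency sums. Their summands are bounded and piecewise Lipschitz, and their tails decay as a power. Replacing these sums by integrals, and $\pm\pi T$ by zero, costs a positive power of $T$, which is absorbed in $\mathcal E$.

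With $q=\omega_1-\omega_3$, the second-order vertex is

$$
\begin{aligned}
\mathcal A^{(2)}=&-\int_\nu V(\omega_1-\nu)V(\nu-\omega_3)\,G(\nu)\big[G(\omega_1+\omega_2-\nu)+G(\nu-\omega_1+\omega_4)\big]\\
&-V(q)\int_\nu G(\nu)G(\nu-q)\big[V(\omega_1-\nu)+V(\omega_4-\nu)-2V(q)\big].
\end{aligned}
\tag{19}
$$

The first line contains the ladder and crossed diagrams. The second contains the two vertex corrections and the bubble.

*Fermi-surface amplitude.* Let $\mathcal A_0:=\mathcal A(0,0;0,0)$. By Eq. (4), $k=-\mathcal A_0$ for CDW and SC, and $k=\mathcal A_0$ for SDW. At half filling $G$ is odd, and equals $-i\gamma$ to lowest order. The first line of Eq. (19) then vanishes at zero frequency. The second gives $-2J_0\lambda\epsilon$, with $J_0:=\int_\nu\gamma^2w$.

For the $\lambda^3$ term set $\epsilon=0$, so that $V(0)=0$. A skeleton diagram for $\mathcal A_0$ has two open electron lines, carrying $n_1$ and $n_2$ vertices.

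- If $n_1=1$, the attached interaction carries zero frequency, and the diagram vanishes.
- Reversing the order of the vertices on the first line maps skeleton diagrams to skeleton diagrams. It reverses the frequencies of $n_1-1$ odd propagators. As in Furry's theorem, the diagrams with even $n_1$ therefore cancel.

The same holds for $n_2$. Through third order there are at most six vertices, so only $n_1=n_2=3$ survives. The two lines are then joined by one interaction, which again carries zero frequency, or by three.

In the six three-exchange diagrams, the first line gives $\gamma_1\gamma_3$. The second, summed over orderings, gives $2(\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1)$. Symmetrizing yields $B\lambda^3$, so

$$
\mathcal A_0=-\epsilon(1+2J_0\lambda)+B\lambda^3+\mathcal E .
\tag{20}
$$

*Frequency dependence.* Let $\eta=+1$ for CDW and SDW, and $\eta=-1$ for SC. To first order,

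$$a=\eta\lambda w(\omega),\qquad b=\eta\lambda\,[w(\omega-\omega')-w(\omega)-w(\omega')],$$

with no term in $\epsilon$. At $\epsilon=0$, Eq. (19) gives

$$
\mathcal A^{(2)}(\omega,0;0,\omega)=\lambda^2(P+Y),\qquad
\mathcal A^{(2)}(\omega,-\omega;0,0)=\lambda^2(Y-P),\qquad
\mathcal A^{(2)}(\omega,0;\omega,0)=0,
$$

where

$$
\begin{aligned}
P(\omega)&:=\tfrac12\int_\nu w(\nu)\,w(\omega-\nu)\,[\gamma(\nu)+\gamma(\omega-\nu)]^2,\\
Y(\omega)&:=2w(\omega)\int_\nu\gamma(\nu)\,\gamma(\nu-\omega)\,[w(\nu)-w(\omega)].
\end{aligned}
$$

Thus the $\lambda^2$ term of $a$ is $P+\eta Y$ in every channel.

Let $W:=\int_{123}w_1w_2w_3h_1h_2$ and $Z:=\int_\nu(2hwY+h'sw^2)$. Then

$$
\begin{aligned}
\langle a,Ra\rangle&=A\lambda^2+\Big[Z+\eta\Big(2\int_\nu hwP+W-2AJ\Big)\Big]\lambda^3+\mathcal E,\\
\langle1,Ra\rangle&=\eta J\lambda+O(u^2).
\end{aligned}
$$

The term $W-2AJ$ comes from one insertion of $b$. In Eq. (16), the denominator cancels the $-2AJ$. Since $2\int_\nu hwP+W=D$, we obtain

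$$
v=\xi\big[\epsilon+2(J_0+\eta J)\lambda\epsilon-B\lambda^3\big]+A\lambda^2+(Z+\eta D)\lambda^3+\mathcal E,
\tag{21}
$$

where $\xi=+1$ for CDW and SC, and $\xi=-1$ for SDW. The term $A\lambda^2$ is attractive in all three channels, which is why $T_c$ does not vanish at the boundary.

*Doped case.* For $\mu\ne0$, second order suffices. Equation (19) gives

$$\mathcal A_0=-\epsilon-2\lambda^2\int_\nu w^2[{\rm Re}\,F(i\nu+\mu)]^2+O(|\epsilon|u+\lambda^3).$$

The leading term of $\langle a,Ra\rangle$ is $\lambda^2\int_\nu h_\mu w^2$. Hence

$$
v_{SC}=\epsilon+C\lambda^2+O(|\epsilon|u+\lambda^3).
\tag{22}
$$

As a check, at $\mu=\lambda=0$ Eq. (16) multiplies the Hartree transition temperature by $\exp[-\int_\nu\gamma^2/\rho(0)]=\exp[-\sqrt2\ln(1+\sqrt2)]$. This is the known factor for the Hubbard model [10].

### 4. Other wavevectors

For $\omega>0$, the Gaussian average gives

$$
\chi^0_X=\int_0^\infty dt\,e^{iz_\omega t}\kappa_X(t),\qquad
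\kappa_X(t):=e^{-(1+X)t^2/8}\int_0^te^{-(1-X)t'^2/8}\,dt' .
$$

Negative frequencies follow by complex conjugation. Since $\kappa_X\le t$, we always have $|\chi^0_X|\le c/\omega^2$.

For $X\ge0$ we have $\kappa_X\le te^{-t^2/8}$, so $\chi^0_X$ is bounded. For $X\le0$, $\kappa_X$ is a product of two bounded monotone functions, and integration by parts gives $|\chi_X^0|\le c/|z_\omega|$. This is bounded when $\mu\ne0$. So if $\mu\neq0$ or $X\ge0$, then $T\sum|\tilde\chi_X|\le c$. The operator $K\tilde\chi_X$ then has norm $O(u)$, and there is no instability.

It remains to treat $\mu=0$ and $-1<X<0$. Expand $(z_\omega-y)^{-1}$ in orthonormal Hermite polynomials, with coefficients $\beta_m$. Because $z_\omega$ is imaginary, Mehler's formula gives $\tilde\chi_X=\sum_{m\ge1}(-X)^m|\beta_m|^2$. Thus $0<\tilde\chi_X<\tilde\chi_{-1}$.

If the real symmetric operator $\tilde\chi_X^{1/2}K\tilde\chi_X^{1/2}$ has eigenvalue 1, the corresponding operator at $X=-1$ therefore has an eigenvalue above 1. By continuity in $T$, the commensurate instability occurs at a higher temperature.

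### 5. Comparison of the channels

Theorem 2 follows from Step 4 and Eqs. (16), (17) and (22). Below the stated threshold, $v_{SC}$ is bounded below by a positive number, so $v_{SC}\mathcal L$ crosses 1 at the temperature (9). Above it, $v_{SC}\mathcal L<0$ for all $\Lambda\ge c_0/u$.

At half filling, Eq. (21) shows that $\max(v_{CDW},v_{SDW})=(|\epsilon|+A\lambda^2)[1+O(u)]$. With Eq. (17) this proves Eq. (6). Equation (21) also gives

$$
\begin{aligned}
v_{CDW}-v_{SC}&=4J\lambda\epsilon+2D\lambda^3+\mathcal E,\\
v_{SDW}-v_{SC}&=-2\epsilon\,[1+O(\lambda)]+2(B+D)\lambda^3+\mathcal E,\\
v_{CDW}-v_{SDW}&=2\epsilon\,[1+O(\lambda)]-2B\lambda^3+\mathcal E .
\end{aligned}
\tag{23}
$$

At a common temperature, $\mathcal L_\alpha-\mathcal L_{\alpha'}=O(u)$ by Eq. (16). If $T_{\alpha'}>0$, then at that temperature

$$v_\alpha\mathcal L_\alpha-1=\mathcal L_\alpha\big[v_\alpha-v_{\alpha'}+O(uv_{\alpha'}^2)\big],$$

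and $uv_{\alpha'}^2$ is within $\mathcal E$. Whenever the bracket is positive, continuity in $T$ gives $T_\alpha>T_{\alpha'}$.

The first line of Eq. (23) is positive for $0\le\epsilon\le\lambda$, and the second is positive for $\epsilon\le0$. This completes (i). The third line is positive for $\epsilon>B\lambda^3+c\lambda^4$ and negative for $\epsilon<B\lambda^3-c\lambda^4$, which proves (ii).

For (iii), let $0\le\epsilon\le\lambda$ and $\bar v:=\epsilon+A\lambda^2$. Both $v_{CDW}$ and $v_{SC}$ equal $\bar v[1+O(\lambda)]$, and both transitions have $\Lambda=O(1/\bar v)$. The explicit coefficients in Eqs. (18) and (21) do not depend on $T$, so we may subtract the two conditions $\mathcal L=1/v$:

$$
\rho(0)(1-s_0\lambda)\ln\frac{T_{CDW}}{T_{SC}}=\frac{4J\lambda\epsilon+2D\lambda^3}{\bar v^2}\,[1+O(\lambda)]+O(\lambda^2/\bar v).
$$

The leading term is bounded above and below by constant multiples of $\lambda/\bar v$, so Eq. (8) follows. The same subtraction for SDW and CDW at $\epsilon=0$ gives Eq. (11).

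Finally, fix a small $\epsilon_0>0$. For $\epsilon\ge\epsilon_0\lambda$, the right side of Eq. (8) is $4J\lambda/[\rho(0)\epsilon]+O(\lambda)$. This exceeds its value at $U_c=0$ once $U_c\ge c\lambda^2$. For $\epsilon<\epsilon_0\lambda$, it is at least a constant multiple of $1/(\epsilon_0+A\lambda)$, which is larger than the value at $U_c=0$ when $\epsilon_0$ is small. This completes Theorem 1. ∎

Steps 1-3 at half filling use only that $\rho$ is even with $\rho(0)>0$, and that $F$ continues analytically to a strip about the imaginary half axis. The commensurate results therefore hold also for the semicircular density of states of Refs. [3,4].

## Conclusions

At weak coupling, the half-filled model passes directly from a CDW to an SDW instability at $U_c=|U|-B|U|^3+O(U^4)$, and the transition temperature is positive throughout. Superconductivity never comes first, and it is suppressed by the repulsion faster than the CDW. Away from half filling, pairing persists beyond $U_c=|U|$ by the amount $CU^2$ at every finite phonon frequency, and the paramagnet has no instability beyond that threshold.

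Like those of Ref. [2], these results concern the instabilities of the normal state. We have not constructed the ordered solutions, and we have not estimated how small the couplings must be. Nor have we treated the exponentially narrow doping range $|\mu|\sim T_c$, where incommensurate order can compete with superconductivity.
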